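\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OH}{\mathcal O}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Al}{\mathfrak A}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On varieties isogenous to a product of curves in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frapporti and Glei{\ss}ner classified the threefolds isogenous to a product with $\chi(\OH_X)=-1$ that come from a diagonal and absolutely faithful action. We classify the absolutely faithful varieties with $|\chi(\OH_X)|=1$ in every dimension, and we allow the group to permute the factors. Such a variety is a bundle of products of genus two curves over a variety which has dimension at most three or lies in one of exactly $18$ families: $15$ of fourfolds and $3$ of fivefolds. We construct these families and compute their Hodge numbers. For diagonal actions and every value of $\chi(\OH_X)$ we also find the largest possible number of factors of genus at least three.
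\end{abstract}

\maketitle

\section*{Introduction}

Let $C_1,\ldots,C_n$ be compact Riemann surfaces of genus at least two, and let $G$ be a finite group of automorphisms of their product which acts freely. Following Catanese \cite{Cat00}, the manifold
\[
X=(C_1\times\ldots\times C_n)/G
\]
is called \textit{isogenous to a product}. The group $G$ permutes the factors. The action is \textit{unmixed} if every factor is preserved, and \textit{mixed} otherwise. It is \textit{absolutely faithful} if the stabilizer of each factor acts faithfully on that factor.

The integer $(-1)^n\chi(\OH_X)$ is positive, so the boundary case is $|\chi(\OH_X)|=1$. For surfaces this case is classified; see \cite{BCG08,CP09,Pen11} and the references there. Frapporti and Glei{\ss}ner \cite{FG16} asked whether a classification for fixed $\chi(\OH_X)$ is possible in higher dimensions. Their main theorem lists the unmixed, absolutely faithful threefolds with $\chi(\OH_X)=-1$, and Glei{\ss}ner \cite{Gle17} added the mixed ones. For $n\ge4$, D\v{z}ambi\'c and Thillaisundaram \cite{DT25} proved that no unmixed, absolutely faithful variety has $|\chi(\OH_X)|=1$ and $b_1(X)=0$.

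Here we treat all dimensions, mixed as well as unmixed actions, and all values of $b_1$. We call $X$, with its given realization, \textit{primitive} if no factor has genus two. The \textit{core} of $X$ is the quotient by $G$ of the product of the factors of genus at least three. Our main result reads as follows.

\begin{theorem}\label{main}
Let $X=(C_1\times\ldots\times C_n)/G$ be isogenous to a product, of mixed or unmixed type. Suppose that the action is absolutely faithful and that $|\chi(\OH_X)|=1$.
\begin{itemize}
\item[i)] The core $X_0$ is primitive and absolutely faithful, with $|\chi(\OH_{X_0})|=1$, and $X\to X_0$ is a fibre bundle whose fibre is a product of curves of genus two. The varieties with core $X_0$ are given by the finite lists of faithful actions of subgroups of $G$ on curves of genus two.
\item[ii)] Either $\dim X_0\le3$, or $X_0$ belongs to one of the $18$ families in Table \ref{tab}. In particular $\dim X_0\le5$.
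\end{itemize}
Conversely, these $18$ families exist, are irreducible and are pairwise disjoint.
\end{theorem}

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{rcllccccccccc}
No.&$n$&$G$&$(H_j,T_j)$&$d$&$h^{1,0}$&$h^{2,0}$&$h^{1,1}$&$h^{3,0}$&$h^{2,1}$&$h^{4,0}$&$h^{3,1}$&$h^{2,2}$\\ \hline
1&4&$SD_{16}$&$(\Z_2^2,[1;2^2])$&2&1&2&8&7&24&6&28&50\\
2&4&$M_{16}$&$(\Z_2^2,[1;2^2])$&2&1&3&8&7&24&5&28&48\\ \hline
3&4&$\Z_2^2\rtimes\Z_4$&$(\Z_2^3,[0;2^5])$ twice&4&0&4&10&8&24&4&26&46\\
4&4&&&4&0&4&11&8&24&4&25&46\\
5&4&&&4&0&3&7&8&24&5&29&48\\
6&4&&&4&0&3&7&8&24&5&29&48\\
7&4&&&4&0&3&8&8&24&5&28&48\\ \hline
8&4&$\D_4\times\Z_2$&$(G,[0;2^3,4])$ twice, $(\Z_2^3,[0;2^5])$&4&0&2&9&7&21&5&23&44\\
9&4&&&4&0&2&9&7&21&5&23&44\\
10&4&&&4&0&3&11&7&21&4&21&42\\
11&4&&&4&0&2&9&8&24&6&27&50\\
12&4&&&4&0&1&7&7&21&6&25&46\\
13&4&&&4&0&3&11&7&21&4&21&42\\
14&4&&&4&0&1&7&8&24&7&29&52\\ \hline
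15&4&$\Sy_4$&$(\D_4,[1;2])$, $(G,[0;2^3,4])$&2&1&1&6&7&19&7&25&42\\ \hline
16&5&$W$&$(G,[0;2,4,8])$, $(\Z_2^3,[0;2^5])$&2&0&1&7&10&28&13&55&94\\
17&5&$G_0$&$(\D_4\times\Z_2,[0;2^3,4])$, $(G,[0;2,4,8])$&1&0&1&6&5&14&9&40&69\\
18&5&$G_1$&$(\D_4\times\Z_2,[0;2^3,4])$, $(G,[0;2,4,8])$&1&0&1&5&6&17&10&43&71\\ \hline
\end{tabular}
\medskip
\caption{Primitive varieties of dimension $n\ge4$ with $|\chi(\OH_X)|=1$.}\label{tab}
\end{table}

The table has one pair $(H_j,T_j)$ for each orbit of $G$ on the factors: $H_j$ is the stabilizer of a factor and $T_j$ the type of its action, exponents denoting repetition. A blank entry repeats the one above it, and $d$ is the number of parameters. The missing Hodge numbers follow from the symmetries of the diamond and from $\chi(\Omega^p_X)=(-1)^p\binom np\chi(\OH_X)$. The dihedral group $\D_m$ has order $2m$. The groups $SD_{16}$ and $M_{16}$ are $\gen{r,s\mid r^8=s^2=1,\ srs=r^e}$ with $e=3$ and $e=5$. The group $W$ of order $32$ and the groups $G_0,G_1$ of order $64$ are defined in Section \ref{sec2}.

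A core of dimension at most three is a point, a curve of genus two together with an unramified $G$-cover, or one of the surfaces and threefolds classified in the papers cited above. So Theorem \ref{main} completes the absolutely faithful classification for $|\chi(\OH_X)|=1$. All the new families are mixed, and the unmixed case takes a simple form, which contains the theorem of \cite{DT25}.

\begin{corollary}\label{unmixed}
For $n\ge4$, the unmixed, absolutely faithful $n$-folds with $|\chi(\OH_X)|=1$ are exactly the diagonal quotients $(C_1\times\ldots\times C_n)/G$ in which $(C_1\times C_2\times C_3)/G$ is an irregular threefold of \cite[Theorem 0.1]{FG16} and $C_4,\ldots,C_n$ are curves of genus two with faithful $G$-actions.
\end{corollary}

Our second theorem concerns all values of $\chi(\OH_X)$. Let $\Omega(k)$ be the number of prime factors of $k$, counted with multiplicity.

\begin{theorem}\label{allchi}
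Fix $k\ge1$. The primitive, absolutely faithful varieties with $|\chi(\OH_X)|=k$, of all dimensions $n\ge2$ together, form finitely many families. The largest dimension of an unmixed one is exactly $3+\Omega(k)$.
\end{theorem}

We do not remove absolute faithfulness, and the classification without it is not achieved here, even for threefolds; see \cite{FGR25} for rigid examples. Remark \ref{nonfaithful} shows that our dimension bounds fail without this hypothesis, also after the evident fibre bundles are discarded. The proofs need no computer. They use the list of groups of order $16$ and the known automorphism groups in genus three and four.

Section \ref{sec1} describes the actions by algebraic data and introduces the core. Section \ref{sec2} collects what we need about curves of low genus. In Section \ref{sec3} we construct the $18$ families and compute their Hodge numbers. In Section \ref{sec4} we show that there are no others and prove the theorems.

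\section{Basics on Absolutely Faithful Actions}\label{sec1}

For a curve $C$ put $a(C):=g(C)-1$. Since $\chi$ is multiplicative in products and in unramified coverings,
\begin{equation}\label{chi}
|G|\cdot\chi(\OH_X)=(-1)^n\prod_{i=1}^n a(C_i).
\end{equation}
In particular, the order of a group acting freely on a product of curves divides the product of the numbers $a(C_i)$.

Every automorphism of the product is given by a permutation of the factors and isomorphisms between them \cite[Corollary 3.9]{Cat00}. From now on actions are absolutely faithful unless we say otherwise. We number the factors so that $C_1,\ldots,C_r$ represent the $G$-orbits.

\begin{definition}
Let $H_j\le G$ be the stabilizer of $C_j$, and put $\ell_j:=[G:H_j]$ and $a_j:=a(C_j)$. The \textit{algebraic datum} of $X$ is $\big(G;(H_1,C_1),\ldots,(H_r,C_r)\big)$. The \textit{numerical datum} is the symbol $(a_1^{\ell_1},\ldots,a_r^{\ell_r})$, with exponents $1$ omitted. The factor $C_j$ is \textit{invariant} if $\ell_j=1$.
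\end{definition}

The algebraic datum determines the action. Indeed, sending a point $y$ to the map $g\mapsto\mathrm{pr}_j(gy)$ identifies the product of the factors in the $j$-th orbit with
\[
\{\phi\colon G\to C_j\mid \phi(hg)=h\phi(g)\text{ for all }h\in H_j\}\cong C_j^{\ell_j},
\]
where $G$ acts by right translation. The same formula builds an absolutely faithful action from any subgroups $H_j\le G$ acting faithfully on curves $C_j$.

Two data are \textit{equivalent} if they differ by an isomorphism of $G$, by reordering or conjugating the pairs $(H_j,C_j)$, and by orientation preserving $H_j$-equivariant homeomorphisms of the curves. The varieties whose data lie in one equivalence class form a \textit{family}. A family is irreducible, since it is parametrized by the product of the Teichm\"uller spaces of the orbifolds $C_j/H_j$.

\begin{remark}\label{disjoint}
For $n\ge2$, inequivalent data give non-isomorphic varieties (cf.\ \cite[Proposition 3.13]{Cat00}). The universal cover of $X$ is a polydisc, and automorphisms of a polydisc permute its discs. By absolute faithfulness, $\pi_1(C_i)$ consists of the elements of $\pi_1(X)$ which change only the $i$-th coordinate. Hence $X$ determines the product and the action of $G$ on it.
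\end{remark}

We say that $g\in G$ is \textit{free on} a factor if it preserves this factor and has no fixed point on it. For $n\le3$, criteria of the following kind are in \cite{Cat00,Gle17}.

\begin{lemma}\label{free}
An algebraic datum defines a free action if and only if every element of prime order is free on some factor, that is, conjugate to an element of some $H_j$ which is free on $C_j$.
\end{lemma}

\begin{proof}
It suffices to test the elements $g$ of prime order $p$. On a cycle of $p$ factors, $g$ fixes the points $(y,gy,\ldots,g^{p-1}y)$. So $g$ has a fixed point on the product exactly when it has one on every factor that it preserves.
\end{proof}

\begin{proposition}\label{core}
Adding or deleting pairs $(H,C)$ with $g(C)=2$ changes neither the freeness of the action nor $|\chi(\OH_X)|$. The projection of $X$ to its core is a fibre bundle, whose fibre is the product of the factors of genus two.
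\end{proposition}

\begin{proof}
No element of prime order is free on a curve with $a(C)=1$. The first claim now follows from Lemma \ref{free} and \eqref{chi}. Thus the product of the other factors is an unramified $G$-cover of the core, and $X$ is the associated bundle.
\end{proof}

\begin{lemma}\label{basic}
Suppose that $|\chi(\OH_X)|=1$.
\begin{itemize}
\item[i)] If $g(C_j)=3$, then some involution of $H_j$ is free on $C_j$.
\item[ii)] If $C_j$ is invariant, then the order of the stabilizer of any point of $C_j$ divides $|G|/a_j$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Otherwise no element of prime order is free on $C_j$, because $a_j=2$. Then $G$ acts freely on the product of the other orbits, so $|G|$ divides $|G|/2^{\ell_j}$, which is absurd.

ii) The stabilizer acts freely on the product of the other factors (cf.\ \cite{BCG08,FG16}).
\end{proof}

\section{Galois Coverings in Low Genus}\label{sec2}

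\subsection{Types}
Let a finite group $H$ act faithfully on a curve $C$ of genus at least two. The \textit{type} $[g';m_1,\ldots,m_k]$ of the action records the genus of $C/H$ and the branching indices. By Riemann's existence theorem \cite[III.3--4]{Mir95}, actions of this type are given by \textit{generating vectors}. These are generators $d_1,e_1,\ldots,d_{g'},e_{g'},h_1,\ldots,h_k$ of $H$ with $\prod[d_i,e_i]\prod h_i=1$ and $\mathrm{ord}(h_i)=m_i$. The non-trivial point stabilizers are the conjugates of the groups $\gen{h_i}$. Vectors which differ by conjugation, or by the mapping class group (for instance by braid moves), give the same \textit{topological action}. As in \cite{BCG08}, put $\alpha:=|H|/a(C)$. Then Hurwitz' formula reads
\[
\frac2\alpha=2g'-2+\sum_{i=1}^k\Big(1-\frac1{m_i}\Big).
\]

\begin{lemma}\label{types}\
\begin{itemize}
\item[i)] If $h$ has prime power order $p^e$ and $h^{p^{e-1}}$ is free on $C$, then $p^e$ divides $a(C)$.
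\item[ii)] If $\alpha>24$, then $\alpha\in\{132/5,30,36,40,48,84\}$.
\item[iii)] Suppose that all $m_i$ are powers of two. For $\alpha=16$ the type is $[0;2,4,8]$. For $\alpha=8$ it is $[0;2^3,4]$, $[0;2,8^2]$ or $[0;4^3]$. For $\alpha=4$ it is $[1;2]$, $[0;2^5]$, $[0;2^2,4^2]$ or $[0;4,8^2]$.
\item[iv)] If $g(C)=5$, then $9\nmid|H|$.
\end{itemize}
\end{lemma}

\begin{proof}
In i) the group $\gen h$ acts freely. Parts ii) and iii) are read off from Hurwitz' formula; the types in ii) are $[0;2,4,5]$ and $[0;2,3,m]$ with $7\le m\le11$. A group of order $9$ in genus five would have type $[1;9]$ or $[0;3^3,9]$, and an abelian group has no such vector.
\end{proof}

We quote two classification results.

\begin{theorem}\label{known}\
\begin{itemize}
\item[i)] {\rm(\cite[Section 6.2]{MSSV02}, \cite[Section 3]{LR12})} The automorphism group of a hyperelliptic curve of genus three is one of
\[
\Z_2,\ \Z_4,\ \Z_{14},\ \Z_2^2,\ \Z_2^3,\ \Z_4\times\Z_2,\ \D_6,\ \D_4\times\Z_2,\ \Sy_3\times\Z_4,\ \Sy_4\times\Z_2,
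\]
or else the curve is $\eta^2=\xi^8-1$, whose automorphism group $W$ has order $32$.
\item[ii)] {\rm(\cite{KK90}, see also \cite{Bre00})} If $H$ acts faithfully on a curve of genus four and $3$ divides $|H|$, then $|H|$ divides $72$ or $120$.
\end{itemize}
\end{theorem}

\subsection{Free involutions in genus three}

\begin{remark}\label{W}
Let $\zeta=e^{2\pi i/8}$. The group $W$ is generated by the central involution $\iota(\xi,\eta)=(\xi,-\eta)$ and by
\[
\sigma(\xi,\eta)=(\zeta\xi,\eta),\qquad \rho(\xi,\eta)=(\zeta/\xi,\pm i\eta/\xi^4),\qquad\text{with}\quad \rho^2=1,\quad \rho\sigma\rho=\sigma^{-1}\iota.
\]
Exactly one of the two signs gives an involution with fixed points, and we choose that sign. The relations give the following facts.

There are five classes of involutions: the central elements $z:=\sigma^4$, $\iota$ and $z\iota$, and the cosets $\rho\gen{\sigma^2\iota}$ and $\rho\iota\gen{\sigma^2\iota}$. The free ones are $z\iota$ and the class of $\rho\iota$. The involutions which are squares are $z$ and $\iota=(\rho\sigma)^2$. Only $z$ is a fourth power, so every automorphism of $W$ fixes both. The maximal subgroups are
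\[
\gen{\sigma,\iota}\cong\Z_8\times\Z_2,\qquad \gen{\sigma^2,\rho\sigma}\cong\Z_4\rtimes\Z_4,\qquad \gen{\sigma^2,\rho,\iota}\cong\D_4\times\Z_2.
\]
The last two have commutator subgroup $\gen z$, and the last one contains all involutions of $W$.
\end{remark}

\begin{lemma}\label{g3}
Let $H$ act faithfully on a curve $C$ of genus three, and let $f\in H$ be a free involution.
\begin{itemize}
\item[i)] The order of $H$ divides $32$ or $48$. If it is $16$, then $H$ is $\D_4\times\Z_2$, $\Z_8\times\Z_2$ or $\Z_4\rtimes\Z_4$. If it is $24$, then $H$ is $\Sy_4$, $\Al_4\times\Z_2$ or $\Sy_3\times\Z_4$. If it is $32$ or $48$, then $H$ is $W$ or $\Sy_4\times\Z_2$.
\item[ii)] The element $f$ is not a square in $H$, does not lie in $[H,H]$, and commutes with no element of order three.
\end{itemize}
\end{lemma}

\begin{proof}
i) The curve $C/\gen f$ has genus two. It can be written as $\eta^2=F_2(\xi)F_4(\xi)$, with $\deg F_i=i$, in such a way that $C$ is obtained by adjoining $\sqrt{F_2}$. So $C$ is a double cover of a conic, hence hyperelliptic, as is classically known. Now apply Theorem \ref{known}; the involution of $\Z_{14}$ is the hyperelliptic one.

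ii) The first claim is Lemma \ref{types} i). The second holds because $f$ has eigenvalues $1,1,-1$ on $H^{1,0}(C)$. If $f$ lay in a group $\Z_6$, the point stabilizers would not generate this group. Its type would then be $[1;3]$, which is impossible for an abelian group.
\end{proof}

We write $\D_4\times\Z_2=\gen{s,t}\times\gen c$, where $s,t,c$ are involutions, and put $z:=(st)^2$. Apart from $z$, this group has six classes of involutions. They form three \textit{pairs}, represented by $\{c,cz\}$, $\{s,sc\}$ and $\{t,tc\}$.

The following actions belong to Broughton's classification \cite{Bro91}. We include a proof, since we must distinguish actions which differ by an automorphism of $H$.

\begin{lemma}\label{small}
Consider faithful actions of $H$ in genus three.
\begin{itemize}
\item[a)] For $H=\Z_2^3$ the type is $[0;2^5]$, and the free involutions form a basis. Each basis belongs to exactly one topological action.
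\item[b)] For $H=\Z_4\times\Z_2$ at most one involution is free.
\item[c)] For $H=\D_4\times\Z_2$ the type is $[0;2^3,4]$, the element $z$ is not free, and exactly one class in each pair is free. Each of the eight choices belongs to exactly one topological action.
\item[d)] There is exactly one topological action of $\Z_2^2$ in which two given involutions are free. Its type is $[1;2^2]$.
\item[e)] There is exactly one topological action of $\D_4$ in which all non-central involutions are free. Its type is $[1;2]$.
\end{itemize}
In particular, if $|H|=16$, then at most one central involution is free.
\end{lemma}

\begin{proof}
We use Lemma \ref{types} iii).

a) Five distinct non-zero vectors of $\mathbb F_2^3$ never have sum zero. So, up to order, the generating vector is $(h,h,h_1,h_2,h_3)$, where the $h_i$ are the involutions of a subgroup $\Z_2^2$ not containing $h$. The free involutions are the $hh_i$. They form a basis, and their product is $h$, so they determine the vector. Every basis arises in this way.

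b) The type is $[0;2^2,4^2]$. If two involutions were free, the first two entries of the vector would both be the square of the third entry, and $H$ would be cyclic.

c) The elements of order four do not generate $H$, so the type is $[0;2^3,4]$. Three involutions generate $H$ and have a product of order four exactly when there is one from each pair. Braid moves put the pairs in a fixed order, and conjugation is transitive on the triples with given classes.

d), e) The point stabilizers generate a proper subgroup, so $g'\ge1$, and this forces the stated types. The mapping class group acts on $(d_1,e_1)$ through $\mathrm{SL}(2,\Z)$ after passing to $H/\gen{h_1}$, and it is transitive on the generating pairs of this quotient. We can also multiply $d_1$ or $e_1$ by $h_1$: in d) by moving a branch point around the handle, and in e) by conjugation.

The last claim follows from c) and Lemma \ref{g3}. Indeed, the other two groups of order $16$ occur only as subgroups of $W$, and their involutions are $z$, $\iota$ and $z\iota$.
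\end{proof}

\subsection{Generating vectors of type $[0;2,4,8]$}
Let $\varepsilon\in\{0,1\}$ and $N=\gen{y_1,y_2,c}\cong\Z_2^3$. Put $y_{i+2}:=y_ic^\varepsilon$, with indices modulo $4$. Define $G_\varepsilon=\gen{N,w,x}$ by requiring that $c$ is central and
\begin{equation}\label{Geps}
w^4=c,\quad wy_iw^{-1}=y_{i+1},\qquad x^2=1,\quad xy_ix=y_{5-i},\quad xwx=w^{-1}y_1.
\end{equation}
The first two relations define a cyclic extension of $N$ of order $32$. The others define an involutory automorphism of this extension, because $(w^{-1}y_1)^4=c$ and $y_1wy_4=w$. Thus $|G_\varepsilon|=64$. The element $y:=xw^{-1}$ has square $y_1$, so $(x,y,w)$ is a generating vector of type $[0;2,4,8]$. It defines a curve of genus five, on which the involutions with fixed points are the conjugates of $x$, $y_1$ and $c$.

The centre of $G_0$ contains $c$ and $y_1y_2$. The centre of $G_1$ is $\gen c$, since $G_1/N\cong\D_4$ acts faithfully on $N$ and $c$ is the only involution of $N$ fixed by $w$.

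\begin{remark}\label{squares}
A normal subgroup of a group $G$ which is isomorphic to $\D_4$, $\D_8$ or $\Sy_4$ is not generated by squares of elements of $G$. In the dihedral cases, squares centralize the cyclic subgroup of index two. In the last case, squares act as conjugation by even permutations.
\end{remark}

\begin{lemma}\label{248}
A group $G$ of order $64$ with a generating vector $(x,y,w)$ of type $[0;2,4,8]$ is isomorphic to $G_0$ or $G_1$, with the vector above.
\end{lemma}

\begin{proof}
The Frattini subgroup $\Phi$ has index $4$. It contains the normal closure $N_0$ of $y^2$, and $G/N_0$ is generated by two involutions. Suppose that $N_0=\Phi$. The conjugates of $y^2$ form at most two $\Phi$-classes, since $\gen{\Phi,y}$ has index two. Being nilpotent, $\Phi$ is generated by two of these conjugates. So $\Phi\cong\D_8$, against Remark \ref{squares}.

Hence $G/N_0$ is dihedral of order at least $8$. The normal closure $N$ of $y^2$ and $c:=w^4$ therefore has quotient $\D_4$ and order $8$. It is generated by involutions which are squares, so $N\cong\Z_2^3$ by Remark \ref{squares}.

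Put $y_i:=w^{i-1}y^2w^{1-i}$. From $y=xw^{-1}$ we get $xwx=w^{-1}y_1$ and $xy_ix=y_{5-i}$. On the vector space $N$ we have $(w-1)^3=0$, so $y_1y_2y_3y_4=1$ and $xcx=(w^{-1}y_1)^4=c$. Thus $c$ is central, and $N$ is spanned by $c$ and the $y_i$. If the $y_i$ span a plane, then $y_1y_3=1$. Otherwise $w$ has a single Jordan block on $N$, and its only non-trivial fixed element is $y_1y_3=c$. This gives \eqref{Geps}.
\end{proof}

\section{Group Theoretical Description and Invariants of the Eighteen Families}\label{sec3}

By Lemma \ref{small}, we can specify the actions in genus three by naming their free involutions.

\smallskip\noindent\textbf{Nos.\ 1, 2.} The groups $SD_{16}$ and $M_{16}$ have two classes of involutions, those of $z=r^4$ and of $s$. Take $H_1=\gen{z,s}$, with $z$ and $s$ free.

\smallskip\noindent\textbf{Nos.\ 3--7.} Let $G=\Z_2^2\rtimes\Z_4=\gen{r,e}$, where $r^4=e^2=1$ and $z=[r,e]$ is a central involution. Put $b=r^2$. The five classes of involutions are those of $z,b,bz,e,eb$, the first three being central. Take $H_1=H_2=\gen{z,b,e}$, with the following free bases.
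\[
\begin{array}{c|ccccc}
\text{No.}&3&4&5&6&7\\ \hline
C_1&z,b,e&z,b,e&b,bz,e&z,b,e&z,b,e\\
C_2&z,bz,eb&b,bz,eb&z,e,eb&bz,eb,ebz&bz,e,eb
\end{array}
\]

\smallskip\noindent\textbf{Nos.\ 8--14.} Let $G=H_1=H_2=\D_4\times\Z_2$ and $H_3=\gen{z,c,s}$. On $C_1$ the classes of $c,s,t$ are free. The free classes on $C_2$ and the free basis on $C_3$ are as follows.
\[
\begin{array}{c|ccccccc}
\text{No.}&8&9&10&11&12&13&14\\ \hline
C_2&cz,sc,tc&cz,sc,tc&cz,sc,tc&c,sc,tc&cz,s,tc&cz,s,tc&c,s,tc\\
C_3&z,c,s&z,cz,s&z,s,sc&z,cz,s&z,c,sc&z,s,sc&z,cz,sc
\end{array}
\]

\smallskip\noindent\textbf{No.\ 15.} Let $G=H_2=\Sy_4$, and let $H_1=\D_4$ act as in Lemma \ref{small} e). The curve $C_2$, of genus four, is given by three transpositions and a $4$-cycle. The $3$-cycles are free on it.

\smallskip\noindent\textbf{No.\ 16.} Let $G=H_1=W$ act on $\eta^2=\xi^8-1$, and take $H_2=\gen{z,\iota,\rho}$ with free basis $z,\iota,\rho$.

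\smallskip\noindent\textbf{Nos.\ 17, 18.} Let $G=H_2=G_\varepsilon$ act on its curve of genus five. Take $H_1=\gen{y_1,x}\times\gen c\cong\D_4\times\Z_2$, with the classes of $c,y_1,x$ free.

\smallskip
In each case every element of prime order is conjugate to one that is free on some $C_j$, and $\prod a_j^{\ell_j}=|G|$. So the action is free and $|\chi(\OH_X)|=1$.

The next formula extends the character computation of \cite{FG16,Gle17} to any dimension. For $g\in G$, let $\gamma$ be a cycle of length $m$ of the induced permutation of the factors. Let $\tau$ be the trace of $g^m$ on the holomorphic $1$-forms of a factor in $\gamma$, and put $L_{g,\gamma}:=1-\tau u^m-\bar\tau v^m+u^mv^m$.

\begin{proposition}\label{hodge}
For every variety $X$ isogenous to a product,
\[
\sum_{p,q}(-1)^{p+q}h^{p,q}(X)u^pv^q=\frac1{|G|}\sum_{g\in G}\prod_\gamma L_{g,\gamma}.
\]
\end{proposition}

\begin{proof}
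The cohomology of $X$ is the invariant part of the cohomology of the product. So the left side is the average of the graded traces of the elements of $G$. By K\"unneth's formula, each trace is a product over the cycles. For a cycle of length $m$ only the summands $H^{p,q}(C)^{\otimes m}$ are preserved. On such a summand the trace of $g$ is $(-1)^{(m-1)(p+q)}$ times the trace of $g^m$ on $H^{p,q}(C)$. The cycle therefore contributes $L_{g,\gamma}$.
\end{proof}

In our families at most one factor has a non-real character. Pairing $g$ with $g^{-1}$, we may thus replace each trace by its real part. For $h\ne1$ this is $1-\frac12|\mathrm{Fix}(h)|$, and
\[
|\mathrm{Fix}(h)|=\sum_i\frac1{m_i}\,\big|\{g\in H\mid g^{-1}hg\in\gen{h_i}\}\big|.
\]
For $\Z_2^3$, a product of $j$ distinct elements of the free basis has trace $3-2j$. For $\D_4\times\Z_2$ with $c,s,t$ free, the trace is $1$ on the classes of $c,s,t,st$, it is $-1$ on those of $z,sc,tc,stc$, and it is $-3$ on $cz$. These values are all that Proposition \ref{hodge} requires for Nos.\ 3--14.

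For the other families write $(\tau_1,\ldots,\tau_k)_m:=\prod_i\big(1-\tau_i(u^m+v^m)+u^mv^m\big)$, omitting the index $m=1$. The sum over $G$ in Proposition \ref{hodge} is then:
{\small
\begin{align*}
\text{No.\ 1:}\quad&(3,3,3,3)+(1,1,1,1)+4(1,-1)(3)_2+6(1,1)_2+4(1)_4,\\
\text{No.\ 2:}\quad&(3,3,3,3)+(1,1,1,1)+2(1,1,-1,-1)+4(1,1)_2+8(1)_4,\\
\text{No.\ 15:}\quad&(4,3,3,3)+3(0,1,1,-1)+6(-2,1)(3)_2+6(0,1)(1)_2+8(1)(3)_3,\\
\text{No.\ 16:}\quad&(3,3,3,3,3)+(-1,1,1,1,1)+(-3,1,1,1,1)+(1,-1,-1,-1,-1)\\
&+4(-1,1,-1)(3)_2+4(1,-1,-3)(3)_2+12(0)(1,1)_2+8(0)(1)_4,\\
\text{No.\ 17:}\quad&(5,3,3,3,3)+3(-3,1,1,1,1)+3(1,-1,-1,-1,-1)+(1,-3,-3,-3,-3)\\
&+8(-1,1,-1)(3)_2+8(1,1,-1)(-1)_2+24(0)(1,1)_2+16(0)(1)_4,\\
\text{No.\ 18:}\quad&(5,3,3,3,3)+(-3,1,1,1,1)+2(1,-1,-1,-3,-3)+4(-1,1,1,-1,-1)\\
&+4(-3,1,1)(3)_2+4(1,-1,-1)(3)_2+8(1,1,-1)(-3)_2\\
&+4(-1)(1,1)_2+4(1)(3,3)_2+16(0)(1,-1)_2+16(0)(1)_4.
\end{align*}}%
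Expanding gives the Hodge numbers in Table \ref{tab}.

\begin{remark}\label{nonfaithful}
Let $\Z_2^2$ act on $C$ as in Lemma \ref{small} d), with $(1,0)$ and $(1,1)$ free. For $n\ge3$, let $g\in\Z_2^n$ act on the $i$-th factor of $C^n$ as $(g_i,g_{i+1})$, with indices modulo $n$. This action is not absolutely faithful. It is free, since $g$ is free on the $i$-th factor when $g_i=1$, and the quotient has $|\chi|=1$.

If $J$ is a non-empty proper set of factors, choose $i\notin J$ with $i-1\in J$. The $i$-th unit vector acts on the product over $J$ non-trivially and with fixed points. Thus there are examples in every dimension which admit no reduction like that of Proposition \ref{core}.
\end{remark}

\section{Combinatorics, Bounds and the Classification}\label{sec4}

\subsection{The numerical data}

\begin{lemma}\label{three}
For a faithful action on a curve $C$, the number $\alpha$ is not a multiple of a product of three integers $\ge4$. If $g(C)=4$, it is not a multiple of a product of three integers $\ge3$.
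\end{lemma}

\begin{proof}
In the first case the product would equal $84$ by Lemma \ref{types} ii), but $4\cdot4\cdot7>84$. In the second case it would divide $24$ or $40$ by Theorem \ref{known} ii), but $3^3>24$ and $4^3>40$.
\end{proof}

Until Subsection \ref{proofs}, $X$ is primitive of dimension $n\ge4$ with $|\chi(\OH_X)|=1$, so that $|G|=\prod a_j^{\ell_j}$. Choose the first orbit with $a_1$ minimal and, subject to this, with $\ell:=\ell_1$ minimal. Put
\[
R:=|G|/a_1^{\ell},\qquad \alpha_j:=|H_j|/a_j,\qquad\text{so that}\quad |H_1|=a_1^\ell R/\ell.
\]
The \textit{other factors} are those outside the first orbit. The product of their numbers $a$ is $R$.

\begin{proposition}\label{num}
Either the numerical datum is $(4^4)$, or $a_1=2$ and one of the following holds.
\begin{itemize}
\item[i)] $\ell=1$, and the numbers $a$ of the other factors are $(2,2,2)$, $(2,2,3)$, $(2,2,4)$, $(2,2,6)$ or $(2,2,2,2)$.
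\item[ii)] $\ell=2$, and either the datum is $(2^2,2^2)$, or $|G|=64$ and all $a_j\in\{2,4\}$, or $|G|=96$ and there is an invariant factor with $a=6$.
\item[iii)] $\ell=3$, and either the datum is $(2^3,a_2)$ with $a_2\in\{3,6,9,12,18\}$, or the other factors are two curves of genus four.
\item[iv)] The datum is $(2^4)$, $(2^8)$, or $(2^4,a_2)$ with $a_2\in\{4,6,8,12\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Values of $\alpha_j$ are excluded throughout by Lemma \ref{types} ii).

\textit{Let $a_1\ge4$.} By Lemma \ref{three} no factor is invariant. Suppose that $G$ is transitive on the factors. Then $n\mid a_1^n$ and $\alpha_1=a_1^{n-1}/n$. This exceeds $84$ for $n\ge5$. For $n=4$ it is $16$, $54$ or larger than $84$, which leaves $(4^4)$. Suppose that $G$ is not transitive. Then some $\ell_j\le n/2$, and $2\cdot4^{n-1}/n\le\alpha_j\le84$ gives $n=4$. So $\alpha_1=a_1a_2^2/2$ is $32$, $50$, $125/2$, $72$ or larger than $84$, which is impossible.

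\textit{Let $a_1=3$.} Then $|H_1|=3^\ell R/\ell$ divides $72$ or $120$. It is not divisible by $27$, so $\ell\le3$, and $\ell\neq1$ by Lemma \ref{three}. If $\ell=2$, then $R\mid16$ and the other factors are two curves of genus five. Their stabilizers have order $72$ or $144$, against Lemma \ref{types} iv). If $\ell=3$, then $R\mid8$ and there is a single other factor, with $\alpha_2=27$. This is impossible as well.

\textit{Let $a_1=2$.} By Lemmas \ref{basic} and \ref{g3}, $2^\ell R/\ell$ divides $32$ or $48$. Hence $\ell\le6$ or $\ell=8$. A factor which is the only one of its genus is invariant. So there is no lone factor of genus four when $|G|\in\{48,96,144,192\}$, by Theorem \ref{known} ii). Also, by our choice of $\ell$, every orbit of genus three has length at least $\ell$. We apply these two restrictions to the factorizations of $R$.
\begin{itemize}
\item For $\ell=5,6,8$ we get $R=5,3,1$. The first two give $\alpha_2=32$ and $\alpha_2=64$, which leaves $(2^8)$.
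\item For $\ell=4$, $R$ divides $8$ or $12$ and no other factor has genus three. The factorizations $3$ and $3\cdot4$ are excluded.
\item For $\ell=3$, $R\in\{3,6,9,12,18\}$ and no other factor has genus three. The factorizations $3\cdot4$ and $3\cdot6$ are excluded.
\item For $\ell=2$, $R$ divides $16$ or $24$ and has at least two factors. Factorizations containing a $3$ or exactly one $2$ are excluded. So is $2\cdot2\cdot2$, because a group of order $32$ has no orbit of length three. This leaves $2\cdot2$, $4\cdot4$, $2\cdot2\cdot4$, $2\cdot2\cdot2\cdot2$, $4\cdot6$ and $2\cdot2\cdot6$.
\item For $\ell=1$, $R$ divides $16$ or $24$ and has at least three factors. The factorizations of $24$ containing a $3$ are excluded.\qedhere
\end{itemize}
\end{proof}

\subsection{The groups}
We use Lemma \ref{free} without further mention. By Lemma \ref{basic} ii), the list of types in Lemma \ref{types} iii) applies to every invariant factor with $\alpha_j\in\{8,16\}$.

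\begin{proposition}\label{p16}
If $|G|=16$, then $X$ belongs to exactly one of the families 1--14.
\end{proposition}

\begin{proof}
All four factors have genus three.

\textit{Let $\ell=4$.} A free involution is not a square, so $H_1\cong\Z_2^2$. At most two of its involutions are free. Hence $G$ has exactly two classes of involutions, and in particular a cyclic centre. The groups of order $16$ with cyclic centre are $\Z_{16}$, the generalized quaternion group, $\D_8$, the central product $\Z_4\circ\D_4$, $SD_{16}$ and $M_{16}$. They have $1,1,3,4,2,2$ classes of involutions. In the last two groups the free involutions must be $z$ and a conjugate of $s$. This gives Nos.\ 1 and 2.

\textit{Let $\ell=2$.} By Lemmas \ref{g3} and \ref{small}, an orbit with stabilizer $\Z_2^3$, $\D_4$ or $\Z_4\times\Z_2$ accounts for at most $3$, $2$ or $1$ classes of involutions of $G$, and no other stabilizer occurs. No involution can be a square in all maximal subgroups. This excludes $\Z_4\circ\D_4$ and the six groups with an element of order $8$. The groups $\Z_2^4$, $\Z_4\times\Z_2^2$ and $\D_4\times\Z_2$ have at least seven classes of involutions, which is too many. The groups $\Z_4^2$, $\Z_4\rtimes\Z_4$ and $Q_8\times\Z_2$ have three classes and contain neither $\Z_2^3$ nor $\D_4$, so they are excluded too. Thus $G=\Z_2^2\rtimes\Z_4$. It has five classes and contains no $\D_4$, so $H_1=H_2=\gen{z,b,e}$.

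The two free bases must together contain $z,b,bz$ and meet the classes of $e$ and $eb$. Each basis is defined up to the conjugation $e\mapsto ez$. Modulo this conjugation, $\Aut(G)$ acts on $H_1$ through the two substitutions $b\mapsto bz$ and $e\mapsto eb$. One basis contains two central elements, so we may take it to be $\{z,b,e\}$ or $\{b,bz,e\}$. If the other basis also contains two central elements, we get Nos.\ 3 and 4. If it contains only one, we get Nos.\ 5, 6 and 7. No two of these five are related by the substitutions.

\textit{Let $\ell=1$.} Then $G$ is one of the three groups of order $16$ in Lemma \ref{g3}. In each of them some involutions are squares, and these are central. They are not free on invariant factors. So there is one orbit of length two, say the third, and all of them are free on $C_3$. In $\Z_8\times\Z_2$ such an involution is a square in every maximal subgroup. In $\Z_4\rtimes\Z_4$ there are two of them and $H_3\cong\Z_4\times\Z_2$. Both groups are therefore excluded.

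So $G=\D_4\times\Z_2$. As $z$ is not a square in $H_3$, we may take $H_3=\gen{z,c,s}$. The outer automorphisms preserving $H_3$ form a group of order $8$, generated by $c\mapsto cz$, $s\mapsto sc$ and $t\mapsto tc$. It is simply transitive on the actions in Lemma \ref{small} c). Hence we may assume that $c,s,t$ are free on $C_1$, and then $tc$ is free on $C_2$.

Up to conjugation, six bases of $H_3$ contain $z$. The basis for $C_3$ must meet the classes which are free on neither $C_1$ nor $C_2$. For the choices
\[
(cz,sc,tc),\quad(c,sc,tc),\quad(cz,s,tc),\quad(c,s,tc)
\]
on $C_2$, this leaves $6,2,4,1$ bases. The only remaining equivalence interchanges $C_1$ and $C_2$. It acts by the automorphism sending $(c,s,t)$ to the displayed triple, and it has $3,1,2,1$ orbits on these bases. These are Nos.\ 8--14.
\end{proof}

\begin{proposition}\label{p32}
If $\ell=1$ and $|G|=32$, then $X$ belongs to family 16.
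\end{proposition}

\begin{proof}
Here $G=W$. By Lemma \ref{types} i), $z=\sigma^4$ is not free on an invariant factor of genus five. Nor is it free on a factor of genus three whose stabilizer has index at most two, since such a stabilizer contains $\sigma^2$. So the datum is $(2,2^4)$. The elements $z$, $\iota$ and $\rho$ are not free on $C_1$. After conjugating the second pair, they therefore lie in $H_2$ and are free on $C_2$.
\end{proof}

\begin{proposition}\label{p3}
If $\ell=3$, or if $\ell=1$ and $|G|\in\{24,48\}$, then $X$ belongs to family 15.
\end{proposition}

\begin{proof}
There are exactly three factors of genus three. Let $K$ be the subgroup preserving each of them, so that $[H_1:K]\le2$. The remaining factors are either two curves of genus four, or one invariant curve $C$ with $\alpha=8$. No involution is free in genus four. The type of $C$ contains a $4$ or an $8$, so some involution which is a square in $G$ has fixed points on $C$.

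\textit{Suppose that $|H_1|\in\{24,48\}$.} If $H_1$ contains $\Al_4$, then so does $K$, and we choose an involution $v\in[\Al_4,\Al_4]$. If $H_1=\Sy_3\times\Z_4$, let $v$ be the central involution. It lies in $K$ and commutes with an element of order three of $K$. In both cases $v$ is free on no factor of genus three, by Lemma \ref{g3} ii). Since $H_1$ contains a Sylow $2$-subgroup, every involution which is a square in $G$ is conjugate to $v$. So $v$ is free on no factor at all, a contradiction.

\textit{Hence the datum is $(2^3,a_2)$ with $a_2\in\{3,6,12\}$.} Now $H_1$ is a Sylow $2$-subgroup, of order $8$, $16$ or $32$. The generating vector of $C$ consists of $2$-elements, so $G/K\cong\Sy_3$. By the first paragraph, some involution which is a square in $G$ is free on $C_1$. It is not a square in $H_1$, so $H_1$ has no normal complement. Therefore an element $\omega$ of order three acts non-trivially on $K$.

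Among the maximal subgroups of the possible groups $H_1$, only $\Z_2^2$ and $\Z_2^3$ have an automorphism of order three. If $K\cong\Z_2^3$, then $H_1=\D_4\times\Z_2$. The Frattini argument gives $G=[K,\omega]\rtimes N_G(\gen\omega)$, where $[K,\omega]\cong\Z_2^2$. As $H_1/[K,\omega]$ is elementary abelian, $G$ is $\Sy_4$ or $\Sy_4\times\Z_2$.

These groups have no element of order $8$, and their elements of order $4$ have odd image in $\Sy_3$. So $C$ has type $[0;2^3,4]$. The three involutions of the vector generate $G$ and have odd product, hence all three are odd.

The group $\Sy_4\times\Z_2$ has two classes of odd involutions, and neither generates it. So both have fixed points on $C$. They meet $H_1$ in the two classes of a pair, only one of which is free on $C_1$. Thus $G=\Sy_4$ and $g(C)=4$. Both classes of involutions of $\Sy_4$ must contain elements which are free on $C_1$, so $C_1$ is as in Lemma \ref{small} e). Finally, the factorizations of a $4$-cycle into three transpositions form a single braid orbit.
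\end{proof}

\begin{proposition}\label{p2}
The case $\ell=2$, $|G|\in\{64,96\}$ does not occur.
\end{proposition}

\begin{proof}
Let $|G|=96$. The invariant factor with $a=6$ has type $[0;2,4,8]$, so $G$ contains an element $w$ of order $8$. Then $w^2\in H_1=\Sy_4\times\Z_2$ acts with order $4$ on the normal subgroup $\Al_4$. But $\Aut(\Al_4)=\Sy_4$ has no element of order $8$.

Let $|G|=64$. Then $H_1=W$ is normal, so $z$ and $\iota$ are central in $G$ by Remark \ref{W}. They are not free on the first orbit. Say that $z$ is free on $C_2$. If $a_2=2$, then $\sigma^2\notin H_2$, so $\ell_2=4$. If $a_2=4$, then $\sigma\notin H_2$, so $\ell_2=2$. In both cases there is no third orbit, and $\iota$ is free on $C_2$ as well. The case $a_2=2$ now contradicts the last claim of Lemma \ref{small}.

So the datum is $(2^2,4^2)$. The normal subgroup $L:=W\cap H_2$ is a non-abelian maximal subgroup of $W$, and it acts on $C_2$ with $\alpha=4$. Since $z$ and $\iota$ are free, all branching indices equal $2$. The type is not $[1;2]$, because $[L,L]=\gen z$. Hence it is $[0;2^5]$, and $L\cong\D_4\times\Z_2$, with centre $Z=\gen{z,\iota}$. The non-central involutions of $L$ fill two cosets of $Z$, which $\sigma$ interchanges. Each of these cosets consists of two $L$-classes.

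The five entries of the generating vector generate $L$ and have product $1$. So two lie in each of these cosets, and the fifth is $z\iota$. Reducing the product modulo $z$, we see that the two entries are conjugate in one coset and are not conjugate in the other.

An element $h\in H_2\setminus L$ induces an involution of $C_2/L=\mathbb P^1$. It permutes the five branch points compatibly with its action on the classes of $L$. It fixes exactly one of them, necessarily the one belonging to $z\iota$. Hence $h$ fixes both classes in the first coset and interchanges the two classes in the second. This permutation does not commute with the one induced by $\sigma$. But $G/L$ has order $4$ and is abelian, a contradiction.
\end{proof}

\begin{proposition}\label{p4}
If the datum is $(2^4,a_2)$, then $X$ belongs to family 17 or 18.
\end{proposition}

\begin{proof}
The curve $C_2$ has a generating vector $(x,y,w)$ of type $[0;2,4,8]$. Each of $x$, $y^2$, $w^4$ is free on one of the four factors of genus three. A factor on which $w^4$ is free is not preserved by $w^2$, so $w$ acts as a $4$-cycle. Since $y^2$ preserves a factor, $y$ is not a $4$-cycle, and $y^2$ preserves all four. Then $x=yw$ preserves some factors but not all, so it acts as a transposition.

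The normal closure $N$ of $y^2$ and $w^4$ has index at most $8$. It is therefore the kernel of this permutation action. So $G/N\cong\D_4$, and we may take $H_1=\gen{N,x}$. Both $H_1$ and $N$ are generated by involutions. By Lemma \ref{g3}, $H_1$ is $\D_4\times\Z_2$, $\Sy_4$ or $\Sy_4\times\Z_2$, and so $N$ is $\Z_2^3$, $\D_4$ or $\Sy_4$. Remark \ref{squares} leaves $N\cong\Z_2^3$, and Lemma \ref{248} gives $G=G_\varepsilon$.

The central element $c$ must be free on $C_1$. The $G$-class of $y_1$ meets $H_1$ in the $H_1$-classes of $y_1$ and $w^{-2}y_1w^2$, and the same holds for $x$. The commutator subgroup of $H_1$ is generated by $z=y_1y_4$, and \eqref{Geps} gives
\[
w^{-2}y_1w^2=y_1c^\varepsilon,\qquad w^{-2}xw^2=xzc^{1+\varepsilon}.
\]
So $w^2$ interchanges the classes in one non-central pair and fixes those in the other. After conjugating $(H_1,C_1)$ by $w^2$ if necessary, both $y_1$ and $x$ are free on $C_1$.
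\end{proof}

\begin{proposition}\label{p256}
The data $(2^8)$ and $(4^4)$ do not occur.
\end{proposition}

\begin{proof}
In both cases $G$ is a $2$-group. A central involution of $G$ lies in the centre of $H_1$ and is free on $C_1$.

For $(2^8)$ we have $H_1=W$, and this involution is $z\iota$. All other involutions of $G$ must be conjugate to $\rho\iota$. In particular $z$, $\rho$ and $z\rho$ are conjugate. Let $M$ be their normal closure. They have the same image in $M/[M,G]$, and this image equals its own square. Hence $M=[M,G]$, which is impossible in a nilpotent group.

For $(4^4)$ we have $H_1=G_\varepsilon$ by Lemmas \ref{types} iii) and \ref{248}. The element $c$ is not free on $C_1$ and generates the centre of $G_1$, so $\varepsilon=0$. We show that no conjugate of $c$ is free on $C_1$, which gives the contradiction.

The normal subgroup $K$ of $G$ preserving all factors has index at most two in $H_1$. So it contains the Frattini subgroup $\Phi=\gen{N,w^2}\cong\Z_4\times\Z_2^2$ of $H_1$. Both $x$ and $y$ conjugate $w^2$ to $w^{-2}y_1y_2$. Moreover, $y$ centralizes $N$, while $x$ interchanges $y_1$ and $y_2$. There are three cases.
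\begin{itemize}
\item If $w\in K$, then every conjugate of $c$ is a fourth power in $K$. It is not free, by Lemma \ref{types} i).
\item If $K=\gen{\Phi,y}$, then the non-trivial squares in $K$ are $c$, $y_1$ and $y_2$. Every conjugate of $c$ is one of these, and none of them is free.
\item If $K=\gen{\Phi,x}$, then the centre $\gen{c,y_1y_2}$ of $K$ has index $8$. So $\Phi$ is the only abelian subgroup of index two in $K$, and it is normal in $G$. Its only non-trivial square is $c$, so $c$ has no other conjugate.\qedhere
\end{itemize}
\end{proof}

\subsection{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Part i) is Proposition \ref{core}, together with the construction of an action from its algebraic datum. Propositions \ref{p16}--\ref{p256} cover all cases of Proposition \ref{num}, which proves ii). The families were constructed in Section \ref{sec3}. Their data are pairwise inequivalent: this follows from Proposition \ref{p16} when $|G|=16$, and otherwise the groups are not isomorphic. So the families are disjoint, by Remark \ref{disjoint}.
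\end{proof}

\begin{proof}[Proof of Corollary \ref{unmixed}]
All the families in Table \ref{tab} are mixed, so the core has dimension at most three. Deleting $n-3$ factors of genus two gives a threefold of \cite[Theorem 0.1]{FG16}. The regular threefolds in that list have group $\Al_5$, $\Sy_4\times\Z_2$, $\Sy_4$, $\D_4\times\Z_2$ or $\Z_2^3$. Each of these groups contains $\Al_4$ or $\Z_2^3$, so it has no faithful representation of dimension two. But $G$ acts faithfully on the holomorphic $1$-forms of a curve of genus two. So the threefold is irregular. The converse is Proposition \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allchi}]
By \eqref{chi}, the product of the numbers $a$ over all factors except $C_j$ equals $k\ell_j\alpha_j\le84kn$. Thus $2^{n-1}\le84kn$, and $n$ is bounded. As $n\ge2$, all genera are bounded too, and so is $|G|$. This leaves finitely many families.

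Now let $X$ be unmixed and suppose that $n\ge\Omega(k)+4$. A factor of genus three without a free involution can be deleted. This lowers both $n$ and $\Omega(k)$ by one, so we may assume that there is no such factor. Write $k=\prod k_i$ with $k_i\mid a_i$. Then $|G|=\prod(a_i/k_i)$, and at least four of the $k_i$ equal $1$. After renumbering, $a_1\le a_2\le a_3\le a_4$ and $a_1a_2a_3a_4$ divides $|G|$. Lemma \ref{three} gives $a_1=2$, so $G$ is one of the groups of order $16$, $24$, $32$ or $48$ in Lemma \ref{g3}. Our assumption reads
\begin{equation}\label{excess}
\sum_{i=1}^n\big(\Omega(a_i)-1\big)\le\Omega(|G|)-4.
\end{equation}
If $|G|\in\{16,24\}$, then by Lemma \ref{g3} ii) some involution is free on no factor of genus three. So some $a_i$ is even and larger than $2$, against \eqref{excess}. If $G=W$, then $\sigma^4$ is free on some factor, so some $a_i$ is divisible by $8$, again against \eqref{excess}. If $G=\Sy_4\times\Z_2$, then in the same way some $a_i$ is divisible by $4$. Moreover, some $a_j$ is divisible by $3$, and $a_j\ne3$ by Theorem \ref{known} ii). Whether or not $i=j$, the left side of \eqref{excess} is at least $2$, while the right side is $1$. Hence $n\le3+\Omega(k)$.

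To attain the bound, start from the threefold of \cite[Theorem 0.1]{FG16} with group $\Sy_4$ and types $[0;3,4^2]$, $[0;2^3,4]$, $[0;2^2,3^2]$. Its factors have $a=2,3,4$. It suffices to find, for each prime $p$, a faithful action of $\Sy_4$ on a curve with $a=p$. We can then add one such curve for each prime factor of $k$, counted with multiplicity.

For $p=2,3$ we use the curves just named. For $p\ge5$, take a generating vector of $\Sy_4$ of type $[0;2,3,4]$; it defines a rational curve, so $a=-1$. Every involution of $\Sy_4$ is a product of two involutions, and every $3$-cycle is a product of two $3$-cycles. Splitting an entry of the vector in this way raises $a$ by $6$ or by $8$, respectively. We obtain all values $6m-1$ and $6m+7$ with $m\ge0$, and hence all primes $p\ge5$.
\end{proof}

\end{document}
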